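\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{remarks}[remark]{Remarks}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mf g}
\newcommand{\n}{\mf n}
\newcommand{\z}{\mf z}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spin}{{\rm Spin}}

\begin{document}

\title{Class groups and rationality of infinitesimal invariants}
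\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected linear algebraic group over an algebraically closed field $K$ of characteristic $p>0$, and let the Frobenius kernel $G_r$ act on $K[G]$ by conjugation. We show that the class group of $K[G]^{G_r}$ embeds in $\Pic(G)$, with equality if $p$ is odd. If $p=2$ and $G$ is reductive, the cokernel has one summand $\mb Z/2$ for each direct factor $\SO_{2n+1}$ of $G$. This decides for every reductive group whether $K[G]^{G_r}$ is a unique factorisation domain. For non-reductive groups in characteristic $2$ we determine which class groups can occur over a given reductive quotient. Finally we prove that the field of fractions of $K[G]^{G_r}$ is rational for all $G$, $p$ and $r$.
\end{abstract}

\maketitle

\section*{Introduction}

In positive characteristic, the regular functions on an algebraic group $G$ that are invariant under the conjugation action of its Lie algebra $\g$ form a large algebra $K[G]^\g$. It contains the class functions and all $p$-th powers, and it serves as a commutative model for the centre of a quantised enveloping algebra at a root of unity. It is the first of the algebras $K[G]^{G_r}$, $r\ge1$, studied by Donkin \cite{D}. We are concerned with two questions about these algebras: when are they unique factorisation domains (UFDs), and are their fields of fractions rational, that is, purely transcendental over $K$?

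Answering a question of Donkin, Tange \cite[Thm.~2]{T1} proved that $K[G]^\g$ is a UFD if $G$ is reductive, its derived group $DG$ is simply connected and $\g$ has regular semisimple elements. He removed the last condition in \cite[Thm.~2]{T2} and extended the result to all $G_r$, and to perfect ground fields, in \cite[Cor.~2]{T4}. In these results $G$ is reductive and $K[G]$ is itself a UFD. Rationality is proved for $K[\SL_n]^{\mf{sl}_n}$ in \cite[Prop.~4]{T1}, where the problem is recorded as open outside type $A$. For the centre of the enveloping algebra of $\g$ both questions are answered in \cite{T3}, under the standard hypotheses on $G$.

Here we allow $G$ to be any connected linear algebraic group and we study the whole divisor class group. Our main result (Theorems~\ref{thm.class} and~\ref{thm.two}) is that the natural map
$$\Cl(K[G]^{G_r})\to\Pic(G)$$
is always injective, that it is bijective for odd $p$, and that for $p=2$ and $G$ reductive its cokernel is $(\mb Z/2)^m$, where $m$ is the number of direct factors $\SO_{2n+1}$, $n\ge1$, of $G$. So for odd $p$ the algebra $K[G]^{G_r}$ is a UFD if and only if $K[G]$ is one. For $p=2$ and $G$ reductive it is a UFD if and only if $DG$ is a direct product of a simply connected group and groups $\SO_{2n+1}$. The same list of groups occurs in Steinberg's theorem on polynomial representation rings \cite{St2}; see \cite{Lo} for the class groups of multiplicative invariants.

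The formula for $p=2$ holds whenever the Cartan subgroups of $G$ are tori, but it is false in general. For the remaining groups in characteristic $2$, each factor $\SO_{2n+1}$ of the reductive quotient carries a ramification index, equal to $1$ or $2$, and these indices determine the class group. We have no closed formula for them. We do show that they are subject to no constraint other than monotonicity in $r$ (Theorem~\ref{thm.sharp}), so nothing more can be said in terms of the reductive quotient. In particular, unique factorisation can depend on $r$.

The second question has a uniform answer: the field of fractions of $K[G]^{G_r}$ is always rational (Theorem~\ref{thm.rat}). For reductive $G$ the proof is an adaptation of Tange's idea \cite[Thm.~1]{T3} of undoing the Frobenius twist on a Galois covering with group the Weyl group. The general case is reduced to this one with a theorem of Rosenlicht.

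Throughout, $K$ is algebraically closed of characteristic $p>0$ and $G$ is a connected (reduced) linear algebraic group over $K$ with Lie algebra $\g$. We write $R$ for its unipotent radical, $\ov G=G/R$, and $G_r$ for its $r$-th Frobenius kernel, $r\ge1$. We fix a maximal torus $T$ of $G$ and identify it with its image in $\ov G$. Unless stated otherwise, subgroup schemes of $G$ act on $G$ by conjugation; thus $K[G]^{G_1}=K[G]^\g$. An element of a module for a group scheme is a \emph{semi-invariant} if it spans a submodule. By $\SO_{2n+1}$, $n\ge1$, we mean the adjoint group of type $B_n$, so $\SO_3=\PGL_2$. Our general references are \cite{Bo} and \cite{Jan}.

\section{The Picard group of $G$}\label{s.picard}

Choose opposite Borel subgroups $B=TU$ and $B^-=U^-T$ of $\ov G$. Let $\alpha_1,\ldots,\alpha_s$ be the simple roots and let $P$ be the weight lattice, with fundamental weights $\varpi_1,\ldots,\varpi_s$. Let $\Lambda\subseteq P$ be the image of the character group $X(T)$ under $\lambda\mapsto\sum_i\la\lambda,\alpha_i^\vee\ra\varpi_i$. Then $\Lambda=P$ if and only if $D\ov G$ is simply connected.

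Let $\Gamma_i$ be the closure of $B^-s_{\alpha_i}B$ in $\ov G$, and for $\lambda\in X(T)$ let $\ov\lambda$ be the rational function $u^-tu\mapsto\lambda(t)$. By \cite[Thm.~1]{T1} its divisor is
\begin{equation}\label{eq.div}
(\ov\lambda)=\sum_i\la\lambda,\alpha_i^\vee\ra\Gamma_i,
\end{equation}
and $\varpi_i\mapsto[\Gamma_i]$ induces an isomorphism $P/\Lambda\cong\Pic(\ov G)$. Since $\ov G$ is affine and $R$ is a successive extension of additive groups, the $R$-torsor $G\to\ov G$ is trivial. So $G\cong\ov G\times\mb A^{\dim R}$ as varieties over $\ov G$. Hence prime divisors of $\ov G$ pull back to prime divisors of $G$, for which we use the same names, and
$$\Pic(G)\cong\Pic(\ov G)\cong P/\Lambda.$$

We need generators of this group that are stable under conjugation. Let $G_{\rm sc}$ be the simply connected cover of $D\ov G$, let $S$ be the radical of $\ov G$, and let $\psi:\wt G=G_{\rm sc}\times S\to\ov G$ be the natural central isogeny, with scheme-theoretic kernel $Z$. Let $\rho_i$ be the irreducible representation of $G_{\rm sc}$ of highest weight $\varpi_i$ and put $\chi_i=\tr\,\rho_i$. We extend $\rho_i$, $\chi_i$ and $\varpi_i$ by letting $S$ act trivially.

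\begin{lemma}\label{lem.sigma}
There are distinct prime divisors $\Sigma_1,\ldots,\Sigma_s$ on $\ov G$, stable under conjugation, such that $\Sigma_i$ is linearly equivalent to $\Gamma_i$ and $\psi^*\Sigma_i=(\chi_i)$. The divisors $(\chi_i)$ on $\wt G$ are prime.
\end{lemma}

\begin{proof}
The algebra $K[G_{\rm sc}]$ is a UFD, and $G_{\rm sc}$ is connected and has no nontrivial characters. So every factor of a nonzero class function is a class function. The class functions form a polynomial algebra in the $\chi_i$ by \cite[Thm.~6.1]{St1}. Thus the $\chi_i$ are pairwise non-associate primes of $K[G_{\rm sc}]$, and also of the Laurent polynomial ring $K[\wt G]$ over it.

Let $\wt\Gamma_i$ be the analogue of $\Gamma_i$ for $\wt G$. It is the inverse image of $\Gamma_i$ as a set. Applying \eqref{eq.div} with $\lambda=\alpha_i$ to both groups, we see that $\psi^*\Gamma_i=\wt\Gamma_i$, and this is the divisor of $\ov\varpi_i$. Under translation by $Z$ the functions $\chi_i$ and $\ov\varpi_i$ are both multiplied by $\varpi_i|_Z$, so $\chi_i/\ov\varpi_i\in K(\ov G)$. Put $\Sigma_i=\Gamma_i+(\chi_i/\ov\varpi_i)$. Then $\psi^*\Sigma_i=(\chi_i)$. As $\psi$ is finite and surjective and $(\chi_i)$ is prime and stable under conjugation, $\Sigma_i$ has the same two properties.
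\end{proof}

The subgroup $\la X(T),\alpha_i^\vee\ra$ of $\mb Z$ contains $\la\alpha_i,\alpha_i^\vee\ra=2$. We put
$$I=\{i\mid\la X(T),\alpha_i^\vee\ra=2\mb Z\}.$$
The following is the counterpart for coroots of \cite[Lem.~1]{T1}. In type $A_1$ we count both roots as short.

\begin{lemma}\label{lem.so}
We have $i\in I$ if and only if $\alpha_i$ is the short simple root of a quasi-simple factor $F_i\cong\SO_{2n+1}$ of $D\ov G$. There is a connected reductive subgroup $F_0$ with $\ov G=F_0\times\prod_{i\in I}F_i$. Accordingly $P/\Lambda=\Pic(F_0)\times(\mb Z/2)^I$, where the factor indexed by $i\in I$ records the parity of the coefficient of $\varpi_i$.
\end{lemma}

\begin{proof}
By inspection of the Cartan matrices, $\la\alpha_j,\alpha_i^\vee\ra$ is even for all $j$ if and only if $\alpha_i$ is the short simple root of a component of type $B_n$, $n\ge1$. In that case the root lattice of the component has index $2$ in its weight lattice, so it consists exactly of the weights that pair evenly with $\alpha_i^\vee$. The group $X(T)$ maps onto the character group of the maximal torus of the corresponding factor. So $i\in I$ if and only if that factor is adjoint.

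The natural homomorphism from $\ov G$ to the product of the adjoint groups of the $F_i$, $i\in I$, restricts to an isomorphism on $\prod_{i\in I}F_i$. We take for $F_0$ its kernel. The last assertion is now clear.
\end{proof}

\section{Infinitesimal invariants in $K[G]$}\label{s.invs}

We first show that stable principal ideals are generated by semi-invariants. For reduced subgroups this is classical. For subgroup schemes of a reductive group $G$ with $K[X]^G=K$ it is proved in \cite[Prop.~2]{T4}, by means of a filtration. We use orders of poles at infinity instead, which makes both hypotheses unnecessary.

\begin{proposition}\label{prop.stable}
Let $X$ be an irreducible affine $G$-variety and let $f\in K[X]$ be nonzero. There is a $G$-submodule $M$ of $K[X]$ with $M\cap K[X]f=Kf$. Consequently every subgroup scheme of $G$, and every element of $\g$, that stabilises the ideal $K[X]f$ also stabilises $Kf$.
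\end{proposition}

\begin{proof}
Embed $X$ as a closed $G$-stable subvariety of a finite dimensional $G$-module $V$. Let $\ov X$ be its closure in $\mb P(V\oplus K)$ and let $X'$ be the normalisation of $\ov X$. Then $G$ acts on $X'$. Only finitely many prime divisors of $X'$ lie over $\ov X\setminus X$, and each of them is stable because $G$ is connected. Let $v_1,\ldots,v_k$ be their valuations and put
$$M=\{h\in K[X]\mid v_j(h)\ge v_j(f)\text{ for all }j\}.$$
This subspace contains $f$ and is stable under $G(K)$. Since $G$ is reduced, it is a $G$-submodule. If $a\in K[X]$ and $af\in M$, then $a$ has no poles on the normal projective variety $X'$, so $a$ is constant.
\end{proof}

\begin{lemma}\label{lem.char}
Let $H$ be an infinitesimal normal subgroup scheme of $G$. A character of $H$ that is trivial on $H\cap T$ is trivial.
\end{lemma}

\begin{proof}
Let $\chi$ be such a character and let $N$ be its kernel. Since $K[H]$ is finite dimensional, $H$ has only finitely many characters, so the connected group $G$ fixes $\chi$. Hence $N$ is normal in $G$ and $H/N$ is a central diagonalisable subgroup scheme of $G/N$. The image $T'$ of $T$ is a maximal torus of $G/N$. Its scheme-theoretic centraliser is smooth, and is the direct product of $T'$ and a unipotent group. A diagonalisable group scheme has no nontrivial homomorphism to a unipotent group, so $H/N\subseteq T'$. The morphism $T\to T'$ is faithfully flat, and therefore so is its base change $H\cap T\to H/N$. The latter is trivial by assumption, so $H=N$.
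\end{proof}

The next argument is that of \cite[Lem.~2]{T1}, with Cartan subgroups in place of maximal tori.

\begin{proposition}\label{prop.semi}
Let $H$ be an infinitesimal normal subgroup scheme of $G$. Then every $H$-semi-invariant in $K[G]$ is invariant.
\end{proposition}

\begin{proof}
Let $f\ne0$ be a semi-invariant with character $\chi$. The union of the Cartan subgroups is dense in $G$ by \cite[11.10]{Bo}. So, after replacing $T$ by a conjugate, $f$ does not vanish identically on $C_G(T)$. Since $H\cap T$ acts trivially on $C_G(T)$, the character $\chi$ is trivial on $H\cap T$. Now apply Lemma~\ref{lem.char}.
\end{proof}

We compare class groups by pulling back divisors, as in Samuel's theory of descent \cite{Sa}. Let $X$ be a normal irreducible affine $G$-variety, let $H\subseteq G_r$ be a subgroup scheme and put $q=p^r$. All $q$-th powers in $K[X]$ are $H$-invariant. Every rational function can be written as $a/b^q$ with $a,b\in K[X]$, so the action of $H$ extends to $K(X)$. For the same reason it preserves the local ring $\mc O_E$ of every prime divisor $E$. The algebra $K[X]^H=K[X]\cap K(X)^H$ is finitely generated and normal, with field of fractions $K(X)^H$, and the morphism
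$$\pi:X\to Y=\Spec\,K[X]^H$$
is finite and bijective.

Let $v_E$ be the valuation of $E$. The \emph{ramification index} $e(E)$ is the positive generator of the group of values of $v_E$ on $K(X)^H\setminus\{0\}$. It divides $q$. The pull-back of divisors is given by $\pi^*(\pi(E))=e(E)E$. It is injective, and it maps the divisor of a function on $Y$ to the divisor of the same function on $X$.

\begin{proposition}\label{prop.descent}
Assume that every $H$-semi-invariant in $K[X]$ is invariant. Let $f\in K(X)$ be nonzero and suppose that $(f)=\pi^*D+D'$, where $D$ is a divisor on $Y$ and the components of $D'$ are $G$-stable. Then $f\in K(X)^H$. In particular $\pi^*:\Cl(Y)\to\Cl(X)$ is injective.
\end{proposition}

\begin{proof}
After multiplying $f$ by a $q$-th power and adjusting $D$, we may assume that $f\in K[X]$. By normality $K[X]f$ is the intersection of the ideals
$$J_E=\{h\in K[X]\mid v_E(h)\ge v_E(f)\}.$$
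If $E$ is $G$-stable, then $J_E$ is a $G$-submodule. If it is not, then $e(E)$ divides $v_E(f)$, so $J_E=K[X]\cap\mc O_Eb$ for some $b\in K(X)^H$. In both cases $J_E$ is $H$-stable. Thus $K[X]f$ is $H$-stable, and $f$ is a semi-invariant by Proposition~\ref{prop.stable}. So it is invariant. If $D'=0$, it follows that $D$ is the divisor of $f$ on $Y$, which gives the last assertion.
\end{proof}

\begin{theorem}\label{thm.class}
Let $H$ be an infinitesimal normal subgroup scheme of $G$, for instance $G_r$. Put $e_i=e(\Sigma_i)$ and $P_H=\bigoplus_i\mb Z\,e_i\varpi_i$.
\begin{enumerate}[{\rm(i)}]
\item We have $\Lambda\subseteq P_H$, and $\pi^*$ maps $\Cl(K[G]^H)$ isomorphically onto the subgroup $P_H/\Lambda$ of $P/\Lambda=\Pic(G)$.
\item Each $e_i$ is $1$ or $2$, and $e_i=1$ unless $p=2$ and $i\in I$.
\item If $p$ is odd, then $\Cl(K[G]^H)\cong\Pic(G)$. If $p=2$, then
$$\Cl(K[G]^H)\cong\Pic(F_0)\times(\mb Z/2)^{\{i\in I\,\mid\,e_i=1\}}.$$
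\end{enumerate}
\end{theorem}

\begin{proof}
(i).\ By Proposition~\ref{prop.semi} we can apply Proposition~\ref{prop.descent} to $X=G$, so $\pi^*$ is injective. By Lemma~\ref{lem.sigma} the class of $\Sigma_i$ is that of $\varpi_i$. Since $e_i\Sigma_i$ is a pull-back, the image of $\pi^*$ contains the classes of the elements of $P_H$.

Conversely, let $\sum_in_i\varpi_i$ be any weight whose class is in the image. Then
$$\sum_in_i\Sigma_i=\pi^*D+(f)$$
for a divisor $D$ on $Y$ and a rational function $f$. By Proposition~\ref{prop.descent}, $f$ is $H$-invariant. So the right hand side is a pull-back, and $e_i$ divides $n_i$ for all $i$. Thus $P_H$ is the full inverse image in $P$ of the image of $\pi^*$. In particular it contains $\Lambda$.

(ii).\ The inclusion $\Lambda\subseteq P_H$ says that $e_i$ divides $\la\lambda,\alpha_i^\vee\ra$ for all $\lambda\in X(T)$. So $e_i$ divides $2$, and $e_i=1$ if $i\notin I$. Moreover $e_i$ is a power of $p$.

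(iii).\ This follows from (i), (ii) and Lemma~\ref{lem.so}.
\end{proof}

\begin{corollary}\label{cor.ufd}
If $D\ov G$ is simply connected, then $K[G]^H$ is a UFD. Its irreducible elements are the powers $f^{p^j}$, where $f$ is irreducible in $K[G]$ and $j\ge0$ is minimal such that $f^{p^j}$ is $H$-invariant. Conversely, if $p$ is odd or $I$ is empty, and $K[G]^H$ is a UFD, then $D\ov G$ is simply connected.
\end{corollary}

\begin{proof}
Only the description of the irreducible elements needs a comment. They are the functions with divisor $e(E)E$ on $G$ for some prime divisor $E$. Write $E=(f)$. By Proposition~\ref{prop.descent} a function with divisor $e(E)E$ is invariant, and by the definition of $e(E)$ no smaller positive power of $f$ than $f^{e(E)}$ is invariant. Since $e(E)$ is a power of $p$, the units of $K[G]$ can be absorbed in $f$ up to a character of $G$. More precisely, the irreducible elements are the $uf^{e(E)}$ with $u$ a unit, so the description holds up to units.
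\end{proof}

\section{Characteristic $2$}\label{s.two}

In this section $p=2$, and we study the numbers $e_i$ for $i\in I$.

For $x$ in the Lie algebra of an algebraic group, let $\partial_x$ be the right invariant derivation determined by $x$. So $(\partial_xf)(g)$ is the derivative of $h\mapsto f(hg)$ at $1$ in the direction $x$. A function $f\in K[G]$ is $\g$-invariant if and only if
\begin{equation}\label{eq.inv}
(\partial_yf)(g)=0\quad\text{for all }g\in G\text{ and }y\in(1-\Ad\,g)\g.
\end{equation}
For $i\in I$ let $\mf s_i\subseteq\Lie(F_i)$ be the sum of the short root spaces. It is the kernel of the differential of the exceptional isogeny $\SO_{2n+1}\to\Sp_{2n}$ (see \cite[\S23]{Bo}). So it is a $\ov G$-submodule of $\Lie(\ov G)$, and it has no zero weight. Let $x_{\pm i}\in\Lie(\wt G)$ be root vectors for $\pm\alpha_i$ such that $[x_i,x_{-i}]=h_i$, where $h_i=d\alpha_i^\vee(1)$.

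\begin{lemma}\label{lem.transversal}
If $i\in I$, then $\chi_i$ does not divide both $\partial_{x_i}\chi_i$ and $\partial_{x_{-i}}\chi_i$.
\end{lemma}

\begin{proof}
Suppose that it does. By Proposition~\ref{prop.stable}, applied to $\wt G$ acting on itself by left translation, both derivations multiply $\chi_i$ by a scalar. So their commutator kills $\chi_i$, that is, $\partial_{h_i}\chi_i=0$. On the other hand all roots pair evenly with $\alpha_i^\vee$, so all weights of $\rho_i$ pair oddly with it, and $d\rho_i(h_i)$ is the identity. Since
\begin{equation}\label{eq.trace}
(\partial_x\chi_i)(g)=\tr\big(d\rho_i(x)\rho_i(g)\big),
\end{equation}
we obtain $\partial_{h_i}\chi_i=\chi_i$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.ramified}
Let $H$ be an infinitesimal normal subgroup scheme of $G$ that contains $G_1$, and let $i\in I$. Suppose that $\z\subseteq\n$ are $G$-submodules of $\g$ such that
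\begin{enumerate}[{\rm(a)}]
\item the image of $\n$ in $\Lie(\ov G)$ contains $\mf s_i$,
\item $T$ has no zero weight in $\n/\z$,
\item $\partial_x$ kills $K[G]^H$ for all $x\in\z$.
\end{enumerate}
Then $\partial_x$ kills $K[G]^H$ for all $x\in\n$, and $e_i=2$.
\end{lemma}

\begin{proof}
By (b) the determinant of $1-\Ad\,g$ on $\n/\z$ is a nonzero function of $g$. So $\n=(1-\Ad\,g)\n+\z$ for all $g$ in a dense open set. The first assertion now follows from \eqref{eq.inv} and (c).

Suppose that $e_i=1$. Then the maximal ideal of the local ring $\mc O_{\Sigma_i}$ of $G$ is generated by an element of $K[G]^H$. For $x\in\n$ the derivation $\partial_x$ kills this generator, so it preserves the maximal ideal, and hence the ideal of $\Sigma_i$ in $K[G]$. Intersecting with $K[\ov G]$ and using (a), we see that the ideal $\mf P$ of $\Sigma_i$ in $K[\ov G]$ is stable under $\partial_y$ for all $y\in\mf s_i$. Now $d\psi(x_{\pm i})\in\mf s_i$. So $\partial_{x_i}$ and $\partial_{x_{-i}}$ preserve $K[\wt G]\mf P$, which equals $K[\wt G]\chi_i$ by Lemma~\ref{lem.sigma}. This contradicts Lemma~\ref{lem.transversal}.
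\end{proof}

The Cartan subgroups of $G$ are tori if and only if $T$ has no zero weight in $\Lie(R)$. This holds for reductive groups and for their parabolic subgroups.

\begin{theorem}\label{thm.two}
Assume that $p=2$ and that the Cartan subgroups of $G$ are tori. Then for every $r\ge1$ we have
$$\Cl(K[G]^{G_r})\cong\Pic(F_0),$$
and the cokernel of $\Cl(K[G]^{G_r})\to\Pic(G)$ is $(\mb Z/2)^I$. The algebra $K[G]^{G_r}$ is a UFD if and only if $D\ov G$ is a direct product of a simply connected group and a number (possibly zero) of groups $\SO_{2n+1}$.
\end{theorem}

\begin{proof}
For $i\in I$ let $\n$ be the inverse image of $\mf s_i$ in $\g$. It is an extension of $\mf s_i$ by $\Lie(R)$, so it has no zero weight. Lemma~\ref{lem.ramified} with $\z=0$ gives $e_i=2$. The first two assertions now follow from Theorem~\ref{thm.class}. For the last, note that $D\ov G=DF_0\times\prod_{i\in I}F_i$, that $DF_0$ has no factor $\SO_{2n+1}$, and that $\Pic(F_0)=0$ if and only if $DF_0$ is simply connected.
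\end{proof}

\begin{remark}
The smallest exceptional case can be seen directly. Let $G=\PGL_2$, let $a,b,c,d$ be the matrix entries and put $\delta=ad-bc$. The functions $a^2/\delta$, $b^2/\delta$, $c^2/\delta$, $d^2/\delta$ are $\g$-invariant. They are the coordinates of the exceptional isogeny $\PGL_2\to\SL_2$, so they generate the algebra of functions killed by the $\partial_x$, $x\in\mf s_1$. By Lemma~\ref{lem.ramified} that algebra contains $K[G]^\g$. Thus $K[\PGL_2]^{\mf{pgl}_2}\cong K[\SL_2]$ in characteristic $2$. This is a UFD, although $K[\PGL_2]$ is not.
\end{remark}

Write $e_i(r)$ for the value of $e_i$ when $H=G_r$. The fields $K(G)^{G_r}$ decrease with $r$, so $e_i(r)\le e_i(r+1)$. Hence for any $G$ and any $i\in I$ there is a unique $k_i\in\{0,1,2,\ldots,\infty\}$ such that
\begin{equation}\label{eq.threshold}
e_i(r)=1\iff r\le k_i\qquad(r\ge1).
\end{equation}
By Theorem~\ref{thm.class}, the group $\ov G$ and the $k_i$ determine the class groups of all the $K[G]^{G_r}$. In Theorem~\ref{thm.two} all $k_i$ are zero. In general they are arbitrary.

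\begin{theorem}\label{thm.sharp}
Let $p=2$, let $\ov G$ be a connected reductive group, and choose any $k_i\in\{0,1,2,\ldots,\infty\}$ for $i\in I$. Then there is a connected linear algebraic group $G$ with reductive quotient $\ov G$ for which \eqref{eq.threshold} holds. In particular, for each integer $k\ge0$ there is a group $G$ with reductive quotient $\PGL_2$ such that $K[G]^{G_r}$ is a UFD if and only if $r>k$.
\end{theorem}

\begin{proof}
Fix $i\in I$, write $F=F_i=\SO_{2n+1}$ and let $\wt F=\Spin_{2n+1}$ be its simply connected cover. The kernel of $\wt F\to F$ is a central $\mu_2$; let $\zeta$ span its Lie algebra. Let $V$ be the inverse image of $\mf s_i$ in $\Lie(\wt F)$. It is an $F$-module, equal to the sum of $K\zeta$ and the short root spaces, and $F$ fixes $\zeta$. Put
$$\mc G_\infty=V\rtimes F.$$
The map $z:c\mapsto c\zeta$ embeds the additive group in the centre of $\mc G_\infty$. For an integer $k\ge0$ let $\mc G_k$ be the variety $\mc G_\infty\times K^2$ with the group law
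$$(g,a,b)(g',a',b')=\big(z((ab')^{2^k})\,gg',\ a+a',\ b+b'\big).$$
This is a connected linear algebraic group with reductive quotient $F$, and
\begin{equation}\label{eq.conj}
(g,a,b)(g',a',b')(g,a,b)^{-1}=\big(z((ab'-a'b)^{2^k})\,gg'g^{-1},\ a',\ b'\big).
\end{equation}
We take for $G$ the direct product of $F_0$ and the groups $\mc G_{k_i}$ so constructed for $i\in I$. We compute $e_i(r)$, writing $k=k_i$. Functions on a direct factor are regarded as functions on $G$.

\emph{The case $r\le k$.} Consider the rational function
$$\phi(v,g)=\frac{\tr\big(d\rho_i(v)\rho_i(g)\big)}{\chi_i(g)}$$
on $V\times\wt F$. It is invariant under translation of $g$ by $\mu_2$, so it is a rational function on $\mc G_\infty$. It is clearly invariant under conjugation by $F$. Conjugation by $w\in V$ replaces $v$ by $v+w-\Ad(g)w$. This does not change $\phi$, because
$$\tr\big(d\rho_i(\Ad(g)w)\rho_i(g)\big)=\tr\big(\rho_i(g)d\rho_i(w)\big)=\tr\big(d\rho_i(w)\rho_i(g)\big).$$
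So $\phi$ is $\mc G_\infty$-invariant. Since $x_{\pm i}\in V$, Lemma~\ref{lem.transversal} and \eqref{eq.trace} show that the numerator of $\phi$ is not divisible by $\chi_i$. By Lemma~\ref{lem.sigma}, $\phi$ therefore has a simple pole along $\Sigma_i$. If $k=\infty$, this gives $e_i(r)=1$ for all $r$.

Let $k$ be finite. The points of the $r$-th Frobenius kernel of $\mc G_k$ are the $(g,a,b)$ with $g$ in the $r$-th Frobenius kernel of $\mc G_\infty$ and $a^{2^r}=b^{2^r}=0$. As $r\le k$, the central term in \eqref{eq.conj} is trivial for such points. So $\phi$, regarded as a function on $G$, is $G_r$-invariant, and again $e_i(r)=1$.

\emph{The case $r>k$.} Let $a$ be the class of the variable in $K[t]/(t^{2^{k+1}})$ and put $\varepsilon=a^{2^k}$, so that $\varepsilon\ne0$ and $\varepsilon^2=0$. Then $(1,a,0)$ is a point of $G_r$. By \eqref{eq.conj}, composing $f\in K[G]$ with conjugation by this point gives
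$$f+\varepsilon\,(b')^{2^k}\partial_\zeta f,$$
where $b'$ is the last coordinate function of $\mc G_k$. Hence $\partial_\zeta$ kills $K[G]^{G_r}$. Now let $\z=K\zeta\subseteq V$ and $\n=V\oplus\mf s_i\subseteq\Lie(\mc G_\infty)$. These are $G$-submodules of $\g$, since $G$ acts on its normal subgroup $\mc G_\infty$ by inner automorphisms of $\mc G_\infty$. All weights of $\n/\z$ are short roots. So $e_i(r)=2$ by Lemma~\ref{lem.ramified}.

The last assertion is the case $\ov G=\PGL_2$, by Theorem~\ref{thm.class}(iii).
\end{proof}

\section{Rationality}\label{s.rat}

The characteristic $p>0$ is again arbitrary. We use two results about a ground field $k$ that need not be perfect.
\begin{enumerate}[(1)]
\item If a $k$-split solvable group $V$ acts on a $k$-variety $X$, then $k(X)$ is purely transcendental over $k(X)^V$. This goes back to Rosenlicht \cite{Ro}; see \cite[Cor.~3]{Br}.
\item A smooth connected unipotent $k$-group that splits over a separable extension of $k$ is split over $k$. See \cite[Thm.~B.3.4]{CGP}.
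\end{enumerate}

\begin{lemma}\label{lem.twist}
Let $W$ be a finite group that acts by automorphisms on a connected unipotent group $V$ over $K$, and let $V\rtimes W$ act on an irreducible affine variety $X$. If $W$ acts faithfully on $L=K(X)^V$, then $K(X)^W$ is purely transcendental over $L^W$.
\end{lemma}

\begin{proof}
Let $A$ be the $L$-subalgebra of $K(X)$ generated by $K[X]$. The homomorphism $K(X)\to K(V\times X)$ given by the action is the identity on $L$. So it restricts to an $L$-linear coaction of $L\otimes_KK[V]$ on $A$.

The extension $L/L^W$ is Galois with group $W$. This group acts semilinearly on $A$ and on the Hopf algebra $L\otimes_KK[V]$, compatibly with the coaction. By Galois descent we obtain a form $V'$ of $V$ over $L^W$, acting on the $L^W$-variety $X'=\Spec\,A^W$. The group $V'$ splits over $L$, so it is split by (2). The function field of $X'$ is $K(X)^W$. Extending scalars to $L$, we see that a $V'$-invariant element of this field is fixed by $V(K)$. So the field of $V'$-invariants is $L\cap K(X)^W=L^W$. Now apply (1).
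\end{proof}

\begin{theorem}\label{thm.rat}
For every connected linear algebraic group $G$ and every $r\ge1$, the field of fractions of $K[G]^{G_r}$ is purely transcendental over $K$.
\end{theorem}

\begin{proof}
Put $H=G_r$ and $q=p^r$. Let $C=C_G(T)=T\times C_u$ be the Cartan subgroup and let $W=N_G(T)/C$. Then $W$ acts faithfully on $T$, and it is also the Weyl group of $\ov G$ (see \cite[11.20]{Bo}). Call $t\in T$ \emph{generic} if $\beta(t)\ne1$ for all nonzero weights $\beta$ of $T$ in $\g$. For such $t$ we have $C_G(t)^0=C$. The conjugacy class of $t$ is closed by \cite[9.2]{Bo}, and $G/C$ is finite over it. So $G/C$ is affine.

Let $C_u=C_0\supseteq C_1\supseteq\cdots\supseteq C_m=1$ be the descending central series of $C_u$. The group $N_G(T)$ acts on $G\times C/C_j$ by $n\cdot(g,x)=(gn^{-1},nxn^{-1})$. Let $X_j$ be the quotient by $C$, and write $[g,x]$ for its points. It is a fibre bundle over $G/C$ with fibre $C/C_j$, so it is affine. It carries commuting actions of $W$ and of $G$, the latter by left multiplication on the first factor. Note that $X_0=G/C\times T$.

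\emph{Step 1: $K(X_m)^W=K(G)$, compatibly with the actions of $G$.} The morphism $\mu:X_m\to G$, $[g,x]\mapsto gxg^{-1}$, is $G$-equivariant and $W$-invariant, and $\dim X_m=\dim G$. Let $x=tu\in C$ with $t$ generic and $u\in C_u$. Then $1-\Ad\,x$ is invertible on $\g/\Lie(C)$, so the differential of $\mu$ at $[1,x]$ is surjective. Thus $\mu$ is dominant and separable.

If $\mu[g,x']=x$, then $g$ conjugates the semisimple part of $x'$ to $t$, so $gCg^{-1}\subseteq C_G(t)^0=C$. Hence $g\in N_G(T)$ and $[g,x']$ lies in the $W$-orbit of $[1,x]$. So the general fibres of $\mu$ are $W$-orbits, and the claim follows.

\emph{Step 2: $K(X_{j+1})^{H\times W}$ is purely transcendental over $K(X_j)^{H\times W}$.} The connected unipotent group $V=C_j/C_{j+1}$ is central in $C/C_{j+1}$. So $W$ acts on it, and it acts on $X_{j+1}$ by $v\cdot[g,x]=[g,vx]$. This gives an action of $V\rtimes W$ on $X_{j+1}$ that commutes with that of $G$, and $K(X_{j+1})^V=K(X_j)$. Therefore $V\rtimes W$ acts on $\Spec\,K[X_{j+1}]^H$, and the field of $V$-invariants is $K(X_j)^H$. This field contains $K(T)$, so $W$ acts faithfully on it. The claim follows from Lemma~\ref{lem.twist}.

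\emph{Step 3: $K(X_0)^{H\times W}$ is purely transcendental over $K(\ov G/T\times T)^{H\times W}$.} The image of $C$ in $\ov G$ is $T$, so $K(X_0)^R=K(\ov G/T\times T)$. As $H$ is normal in $G$, the group $R\times W$ acts on $\Spec\,K[X_0]^H$. The field of $R$-invariants is $K(\ov G/T\times T)^H$, which again contains $K(T)$. Apply Lemma~\ref{lem.twist} with $V=R$.

\emph{Step 4: $K(\ov G/T\times T)^{H\times W}\cong K(\ov G)$.} Since $G\to\ov G$ is smooth, $H$ maps onto the $r$-th Frobenius kernel of $\ov G$. The invariants of the latter in $K[\ov G]$ under left translation are the $q$-th powers, by \cite[I.9.5]{Jan}. Hence
$$K[\ov G/T\times T]^H=K[\ov G/T]^q\otimes K[T].$$
Choose an $\mb F_p$-structure on $\ov G$ for which $T$ is a split torus. Every element of $W$ then has a representative in $\ov G(\mb F_p)$. So $K[\ov G/T]=K\otimes_{\mb F_p}A_0$ for a $W$-stable $\mb F_p$-algebra $A_0$. The map $c\otimes f\mapsto cf^q$, for $c\in K$ and $f\in A_0$, is a $W$-equivariant isomorphism of $K$-algebras from $K[\ov G/T]$ onto $K[\ov G/T]^q$. Tensoring with $K[T]$, passing to fields of fractions and taking $W$-invariants, we get
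$$K(\ov G/T\times T)^{H\times W}\cong K(\ov G/T\times T)^W=K(\ov G).$$
The last equality is Step 1 for $\ov G$.

By Steps 1--4, the field $K(G)^H=K(X_m)^{H\times W}$ is purely transcendental over a subfield that is $K$-isomorphic to $K(\ov G)$. The latter is rational, since the big cell $U^-\times T\times U$ is open in $\ov G$.
\end{proof}

\section{Complements}\label{s.compl}

Our method also applies to the adjoint action on $\g$. For reductive groups whose Lie algebra has regular semisimple elements, the next result is \cite[Prop.~3(1)]{T1}.

\begin{proposition}
For every connected linear algebraic group $G$, the algebra $K[\g]^\g$ is a UFD.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop.descent} it is enough to show that a nonzero $G_1$-semi-invariant $f\in K[\g]$ is invariant. Let $\mf h$ be the sum of the weight spaces of $T$ in $\g$ for the weights $\beta$ with $d\beta=0$. Choose $x\in\Lie(T)$ with $d\beta(x)\ne0$ for all other weights. Then $\mf h+[\g,x]=\g$, so the morphism $G\times\mf h\to\g$ given by the adjoint action is dominant. After replacing $T$ by a conjugate we may therefore assume that $f|_{\mf h}\ne0$. Since $T_1=G_1\cap T$ acts trivially on $\mf h$, the character of $f$ is trivial on $T_1$. By Lemma~\ref{lem.char} it is trivial.
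\end{proof}

\begin{remarks}
1.\ In Theorem~\ref{thm.class} the normality of $H$ is used only through Proposition~\ref{prop.semi}. So that theorem also holds for every infinitesimal subgroup scheme without nontrivial characters, for example for the Frobenius kernels of a unipotent subgroup of $G$.

2.\ Let $G$ be a smooth connected affine group over an arbitrary field $k$ of characteristic $p$. Then $\Cl(k[G]^{G_r})\to\Pic(G)$ is still injective. Indeed, suppose that $D$ is effective and $\pi^*D=(f)$. The proof of Proposition~\ref{prop.descent} shows that $k[G]f$ is $G_r$-stable. This remains true over an algebraic closure of $k$, so $f$ is invariant by Propositions~\ref{prop.stable} and~\ref{prop.semi}, and $D$ is principal. In particular $k[G]^{G_r}$ is a UFD whenever $k[G]$ is. This extends \cite[Cor.~2(1)]{T4} to imperfect fields and to non-reductive groups.
\end{remarks}

\end{document}
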